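# Partial sums of powers of GARCH residuals with arbitrary consistent estimators and without stationarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We expand the partial sum process of the $k$th powers of GARCH$(p,q)$ residuals when the parameter estimator is merely consistent. The expansion holds for every strictly stationary model, including those with zero coefficients, and needs only the $k$th moment of the innovations. It also holds for critical and explosive models under an aperiodicity condition, which is shown to be necessary. Consequently the residual CUSUM process is asymptotically equivalent to the CUSUM process of the innovations. When all coefficients are positive the remainder has the optimal order; for a $\sqrt n$-consistent estimator in a stationary model with a finite $2k$th innovation moment it is $O_P(1)$, in place of the known $o_P(\sqrt n)$. We also prove that the quasi-likelihood estimator of the intercept is consistent in the critical case. CUSUM and Jarque–Bera tests are treated as applications.

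## 1. Introduction and results

Diagnostic tests for volatility models are usually calibrated as if the residuals were the innovations. We study when this is legitimate for partial sums of powers. Consider the GARCH$(p,q)$ model

$$
X_t=\sigma_t\varepsilon_t,\qquad 
\sigma_t^2=\alpha_0+\sum_{i=1}^p\alpha_iX_{t-i}^2+\sum_{j=1}^q\beta_j\sigma_{t-j}^2,\qquad t\ge1, \tag{1.1}
$$

where $p\ge1$, $q\ge0$, $\alpha_0>0$ and the other coefficients are nonnegative. The $\varepsilon_t$ are i.i.d. with mean 0 and variance 1, and $\mu_k=E\varepsilon_0^k$. The initial values are arbitrary but independent of $\{\varepsilon_t,t\ge1\}$.

Let $\hat\theta_n$ estimate $\theta=(\alpha_0,\dots,\alpha_p,\beta_1,\dots,\beta_q)$ subject to the same sign constraints. Compute $\hat\sigma_t^2$ from the recursion in (1.1) with $\hat\theta_n$ in place of $\theta$, replacing the presample values of $X_t^2$ and $\sigma_t^2$ by any nonnegative quantities that are $O_P(1)$. Put $\hat\varepsilon_t=X_t/\hat\sigma_t$ and

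$$
\hat S_n^{(k)}(u)=\sum_{t=1}^{[nu]}\hat\varepsilon_t^k,\qquad S_n^{(k)}(u)=\sum_{t=1}^{[nu]}\varepsilon_t^k,\qquad 0\le u\le1 .
$$

Kulperger and Yu [15], whose residuals are of this form, proved that if $E|\varepsilon_0|^k<\infty$, then

$$
\sup_{0\le u\le1}\Big|\hat S_n^{(k)}(u)-S_n^{(k)}(u)+\frac{nuk\mu_k}{2}\langle\psi,\hat\theta_n-\theta\rangle\Big|=o_P(\sqrt n), \tag{1.2}
$$

where $\psi$ is the mean gradient of $\log\sigma_t^2$. They assume strict stationarity, positive coefficients, a polynomial bound on $P\{|\varepsilon_0|\le x\}$ near 0, and $\sqrt n$-consistency. The last assumption excludes the Gaussian quasi-maximum likelihood estimator (QMLE) when $E\varepsilon_0^4=\infty$; see Hall and Yao [10].

The extensions of (1.2) known to us enlarge the class of volatility functions but keep stationarity, an interior parameter and the $\sqrt n$ rate. Song [17] gives a recent one and further references. The other restrictions have been studied mainly for estimation. Francq and Zakoïan removed the condition near 0 in [6] and treated zero coefficients, under additional assumptions, in [7]. Nonstationary GARCH(1,1) models were analyzed in [8, 9, 13], and explosive GARCH$(p,q)$ models by Chan and Ng [5]. Horváth, Trapani and Wang [12] study CUSUMs of quasi-scores in stationary and explosive GARCH(1,1) models, and exclude the critical case between the two.

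To state our results, set coefficients not present in (1.1) equal to 0. Let $r$ be the largest $i\ge1$ with $\alpha_i+\beta_i>0$, or $r=1$ if there is none. Let $A(z)$ be the $r\times r$ matrix whose first column is $(\alpha_iz+\beta_i)_{1\le i\le r}$ and whose $i$th column is the unit vector $e_{i-1}$ for $i\ge2$. Define

$$
\gamma=\lim_{n\to\infty} n^{-1}E\log\|A(\varepsilon_n^2)\cdots A(\varepsilon_1^2)\|\in[-\infty,\infty).
$$

A nonanticipative strictly stationary solution exists exactly when $\gamma<0$ (Bougerol and Picard [3]). The model is *critical* if $\gamma=0$ and *explosive* if $\gamma>0$. We assume one of the following.

**(S)** $\gamma<0$.

**(N)** $\gamma\ge0$, $\varepsilon_0^2$ is nondegenerate, and

- **(N1)** $\alpha_1+\dots+\alpha_p>0$ and $\gcd\{i\ge1:\alpha_i+\beta_i>0\}=1$;
- **(N2)** some $\beta_j$ is positive, or $E|\varepsilon_0|^{-\zeta}<\infty$ for some $\zeta>0$.

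Let $\vartheta=\theta$ if $\gamma<0$, and let $\vartheta$ be $\theta$ without $\alpha_0$ if $\gamma\ge0$. Define $\hat\vartheta_n$ likewise. With $|\cdot|$ the maximum norm, our condition on the estimator is as follows.

**(E)** $|\hat\vartheta_n-\vartheta|=O_P(\delta_n)$ for some $\delta_n\to0$. If $\gamma=0$, then also $|\hat\alpha_0-\alpha_0|=O_P(\delta_n')$ for some $\delta'_n\to0$. If $\gamma>0$, then $\log\hat\alpha_0=O_P(1)$.

Put $\delta_n'=0$ when $\gamma\neq0$. Every consistent estimator satisfies (E). The fluctuations of $S_n^{(k)}$ are measured by

$$
d_n=\inf_{T>0}\Big\{\big(nE\varepsilon_0^{2k}1\{|\varepsilon_0|\le T\}\big)^{1/2}+nE|\varepsilon_0|^k1\{|\varepsilon_0|>T\}\Big\}.
$$

If $E|\varepsilon_0|^k<\infty$, then $\sqrt n\,E|\varepsilon_0|^k\le d_n=o(n)$. If $E\varepsilon_0^{2k}<\infty$, then $d_n=O(\sqrt n)$.

**Theorem 1.1.** *Assume* (S) *or* (N), *and let $k\ge1$ be an integer with $E|\varepsilon_0|^k<\infty$. There are $s\in(0,1]$ and a continuous function $M_k$, defined near $\vartheta$ and with $M_k(\vartheta)=1$, such that under* (E)

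$$
\sup_{0\le u\le1}\Big|\hat S_n^{(k)}(u)-S_n^{(k)}(u)-[nu]\mu_k\big(M_k(\hat\vartheta_n)-1\big)\Big|=O_P(\Delta_n), \tag{1.3}
$$

*where $\Delta_n=1+\delta_n^s d_n+(\delta_n')^s\sqrt n=o(d_n)$. If all coordinates of $\theta$ are positive, one can take $s=1$, and*

$$
M_k(\vartheta')=1-\tfrac k2\langle\psi,\vartheta'-\vartheta\rangle+O(|\vartheta'-\vartheta|^2). \tag{1.4}
$$

*The vector $\psi$ does not depend on $k$, and is the one in* (1.2) *when $\gamma<0$.*

**Remark 1.1.** In the setting of [15] we have $\Delta_n=1+d_n/\sqrt n=o(\sqrt n)$, so (1.2) follows. If also $E\varepsilon_0^{2k}<\infty$, the right side of (1.2) improves to $O_P(1)$, and (1.2) itself needs only $\delta_n=o(n^{-1/4})$.

**Remark 1.2.** The order $\delta_nd_n$ cannot be reduced. Multiplying $\alpha_0,\dots,\alpha_p$ by $1+\delta_n$ gives $\hat\sigma_t^2=(1+\delta_n)\sigma_t^2$ for suitable presample values. The remainder is then $((1+\delta_n)^{-k/2}-1)\sum_{t\le nu}(\varepsilon_t^k-\mu_k)$. This has exact order $\delta_nd_n$ if, for example, $\varepsilon_0^k$ has finite positive variance.

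The correction in (1.3) is linear in $[nu]$, so it cancels in a CUSUM. Write

$$
\mathcal C_n^{(k)}=\sup_{0\le u\le1}\big|\hat S_n^{(k)}(u)-u\hat S_n^{(k)}(1)-S_n^{(k)}(u)+uS_n^{(k)}(1)\big| .
$$

**Corollary 1.1.** *Under the assumptions of Theorem 1.1, $\mathcal C_n^{(k)}=O_P(\Delta_n)=o_P(d_n)$. In particular, $\mathcal C^{(k)}_n=o_P(\sqrt n)$ for every consistent estimator if $E\varepsilon_0^{2k}<\infty$.*

One might hope that this holds in every GARCH model. The next theorem shows that it does not. It also shows that the critical case needs a consistent intercept.

**Theorem 1.2.** *Let the residuals be computed from the true initial values.*

(i) *Suppose that $\gamma\ge0$, $\varepsilon_0^2$ is nondegenerate and* (N2) *holds, but* (N1) *fails. Then there is a nonrandom sequence $\hat\theta_n\to\theta$ for which $\mathcal C_n^{(2)}$ is not $o_P(n)$.*

(ii) *There is an explosive* ARCH(1) *model with bounded innovations, satisfying all of* (N) *except* (N2), *for which the* GARCH(1,1) *fit $\hat\theta_n=(\alpha_0,\alpha_1,1/n)$ makes $\mathcal C_n^{(2)}$ not $O_P(\sqrt n)$.*

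(iii) *In a critical* GARCH(1,1) *model satisfying* (N) *with $\beta_1>0$, the fit $\hat\theta_n=(2\alpha_0,\alpha_1,\beta_1)$ makes $\mathcal C_n^{(2)}$ not $o_P(\sqrt n)$.*

The condition near 0 assumed in [15] implies (N2). Under that condition, and for nondegenerate $\varepsilon_0^2$, the classification is therefore complete: $\mathcal C_n^{(2)}=o_P(d_n)$ for all consistent estimators if and only if $\gamma<0$ or (N1) holds.

The requirement on the intercept in the critical case can be met.

**Theorem 1.3.** *Assume* (N) *and $\gamma=0$. Let $\hat\vartheta_n$ be consistent, and let $I\subset(0,\infty)$ be a compact interval containing $\alpha_0$. With $\hat\vartheta_n$ held fixed, let $\hat\alpha_0$ minimize $\sum_{t\le n}(X_t^2/\hat\sigma_t^2+\log\hat\sigma_t^2)$ over $I$, the presample values being $O_P(1)$ uniformly on $I$. Then $\hat\alpha_0\to\alpha_0$ in probability.*

**Remark 1.3.** It is stated in [9] that no valid inference on the intercept is possible when $\gamma\ge0$. Theorem 1.3 shows that the case $\gamma=0$ must be excepted, because there $\sum_{t\le n}\sigma_t^{-4}$ grows like $\sqrt n$. For the same reason Assumption A2 of [9], which amounts to $E\sigma_t^{-2}=o(t^{-1/2})$, cannot hold in a critical GARCH(1,1) model satisfying (N). The consistency results in [9] do not use A2.

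**Remark 1.4.** We do not determine the best exponent $s$ when some coefficients vanish, or the weakest substitute for (N2) in nonstationary pure ARCH models. Nor do we construct a consistent $\hat\vartheta_n$ in critical models of higher order.

## 2. Applications

### 2.1. CUSUM tests

Suppose that $\varepsilon_0^k$ has finite positive variance, and let $\hat\nu_k^2$ be the sample variance of the $\hat\varepsilon_t^k$. Theorem 1.1, applied with $k$ and $2k$, shows that $\hat\nu_k^2$ is consistent. By Corollary 1.1 and Donsker's theorem,

$$
\big(\hat S_n^{(k)}(u)-u\hat S_n^{(k)}(1)\big)\big/\big(\hat\nu_k\sqrt n\big)
$$

converges weakly to a Brownian bridge under (E) and either (S) or (N).

For GARCH(1,1), conditions under which the QMLE of $\vartheta$ is consistent are given in [8] for all three signs of $\gamma$. If the parameter set is a compact rectangle, Theorem 1.3 then supplies the rest of (E). The test can thus be used without knowing whether the model is stationary.

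If $\varepsilon_0^k$ is attracted to a stable law of index in $(1,2)$ with norming $b_n$, Karamata's theorem gives $d_n=O(b_n)$. After division by $b_n$, the residual CUSUM process then has the same stable bridge limit as that of the innovations.

### 2.2. The Jarque–Bera test

Let the innovations be standard normal, and let $\hat m_k$ and $m_k$ be the sample $k$th moments of the residuals and of the innovations. By Theorem 1.1, $\hat m_k=M_k(\hat\vartheta_n)m_k+o_P(n^{-1/2})$. Hence the two sample skewnesses differ by $o_P(n^{-1/2})$, and the two sample kurtoses differ by

$$
3\big(M_4(\hat\vartheta_n)/M_2(\hat\vartheta_n)^2-1\big)+o_P(n^{-1/2}).
$$

When all coefficients are positive, (1.4) shows that the first term is $O_P(\delta_n^2)$. The Jarque–Bera statistic therefore keeps its $\chi^2_2$ limit whenever $\delta_n=o(n^{-1/4})$, in all three regimes.

## 3. Proofs

We prove the theorems first, and then the five lemmas on which they rest.

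Several ingredients are familiar. Approximating volatility ratios by a stationary sequence goes back to [5, 8, 13], and the use of small moments to [1, 6]. We also use projective contraction for positive random matrices, as in Hennion [11], and the coupling of Wu [19]. The $\sqrt n$ order in Lemma 3.4 is classical for scalar products (Kozlov [14]); see [4] for related work on critical matrix recursions.

We condition on the initial values of (1.1). Bounds in probability then hold unconditionally by dominated convergence. We extend $\{\varepsilon_t\}$ to $t\le0$ by fresh independent copies. The positive constants $c$ (small), $B$ (large) and $C$ may change from line to line, and only $C$ may depend on the initial values.

Write $h_t=\sigma_t^2$, $A_t=A(\varepsilon_t^2)$ and $\Pi(j,t)=A_{t-1}\cdots A_j$. Let $\|\cdot\|$ be the $\ell^1$ norm and its operator norm. The vectors $Y_t$ with coordinates

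$$
Y_{t,i}=\alpha_01\{i=1\}+\sum_{j\ge i}\big(\alpha_jX^2_{t+i-1-j}+\beta_jh_{t+i-1-j}\big),\qquad 1\le i\le r,
$$

satisfy

$$
Y_{t+1}=A_tY_t+\alpha_0e_1,\qquad h_t=e_1'Y_t\ge\alpha_0. \tag{3.1}
$$

Let $\lambda$ be the spectral radius of $A(0)$.

For a parameter $v=(w,a,b)$ with intercept $w$, define $\pi_j(b)$ by $\sum_j\pi_j(b)z^j=(1-\sum_i b_iz^i)^{-1}$, with $\pi_j=0$ for $j<0$. Put $\kappa_j(v)=\sum_ia_i\pi_{j-i}(b)$. For a sequence $Z=(x_j,y_j)_{j\ge0}$ let

$$
\Lambda(v,Z)=\sum_{j\ge0}\big(\kappa_j(v)x_j+w\pi_j(b)y_j\big).
$$

Let $Z_t$ have entries $x_j=X_{t-j}^2/h_t$ for $1\le j<t$ and $y_j=1/h_t$ for $0\le j<t$, all others being 0. Then $h_t(v):=h_t\Lambda(v,Z_t)$ is the variance fitted with zero presample values.

Lemma 3.1 constructs three objects:

- numbers $\lambda<\lambda_1<\lambda_2$;
- a stationary approximation $\bar Z_t$ to $Z_t$, with $\Lambda(\theta,\bar Z_t)=1$ and, under (N), with $\Lambda(v,\bar Z_t)$ free of $w$;
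- random integers $\tau_t$, determined by the innovations before time $t$, with uniformly exponential tails.

Put

$$
R_t=\Lambda(\cdot,Z_t)^{-1},\qquad f_t=R_t^{k/2},\qquad \bar f_t=\Lambda(\cdot,\bar Z_t)^{-k/2},\qquad M_k=E\bar f_1 .
$$

Let $U$ consist of the nonnegative $v$ with $w\in I$ and with $(a,b)$ within $\delta_0$ of the true value. Here $I\ni\alpha_0$ is an arbitrary compact interval in $(0,\infty)$, and only $C$ depends on $I$.

Let $(\phi_t,\bar\phi_t)$ stand for $(f_t,\bar f_t)$. When all coefficients are positive, it may also stand for any first partial derivative of this pair. A prime on $\bar Z_t$, $\bar\phi_t$ or $\tau_t$ means that the $\varepsilon_j$ with $j<t-\ell$ have been replaced by independent copies. Set $\chi_t=e^{-ct}$ under (S), and $\chi_t=e^{-ct}+h_t^{-c}$ under (N).

By Lemma 3.2, for every $\nu>0$ we can choose $\delta_0$, $s$ and $c$ so that, on $U$,

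$$
R_t+|\phi_t|+|\bar\phi_t|\le Ce^{\nu\tau_t}, \tag{3.2}
$$

$$
|\phi_t(v)-\phi_t(v')|+|\bar\phi_t(v)-\bar\phi_t(v')|\le Ce^{\nu\tau_t}|v-v'|^s, \tag{3.3}
$$

$$
|\phi_t-\bar\phi_t|\le Ce^{\nu\tau_t}\chi_t,\qquad |\bar\phi_t-\bar\phi_t'|\le Ce^{\nu(\tau_t+\tau_t')-c\ell}. \tag{3.4}
$$

By Lemma 3.4, under (N), for all small $\nu$ and every $\eta>0$,

$$
\sum_{t\le n}E\,e^{\nu\tau_t}h_t^{-\eta}\le
\begin{cases}C,&\gamma>0,\\ C\sqrt n,&\gamma=0.\end{cases} \tag{3.5}
$$

We take $\nu$ so small that (3.5) holds with $8\nu$ in place of $\nu$ and $\sup_tEe^{8\nu\tau_t}<\infty$.

**Proof of Theorem 1.1.** By (E) we may work on the event $\{\hat\theta_n\in U\}$.

*Step 1: presample values.* By Lemma 3.2, $\pi_j(b)\le C\lambda_1^j$ on $U$. Hence $0\le\hat\sigma_t^2-h_t(\hat\theta_n)\le O_P(1)\lambda_1^t$, uniformly in $t$, and

$$
|\hat\varepsilon_t^k-\varepsilon_t^kf_t(\hat\theta_n)|\le O_P(1)\,|\varepsilon_t|^k\sup_UR_t^{k/2+1}\,\lambda_1^t/h_t .
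$$

Lemma 3.1(a), with $j=t-1$, gives $1/h_t\le Ce^{B\tau_t}\lambda_2^{-t}$. Almost surely $\tau_t=O(\log t)$ and $\varepsilon_t=O(t)$. So (3.2) yields

$$
\sum_{t\le n}|\hat\varepsilon_t^k-\varepsilon_t^kf_t(\hat\theta_n)|=O_P(1).
$$

The same argument gives $\sum_t|\varepsilon_t|^k|f_t(\theta)-1|<\infty$ a.s.

*Step 2: passage to the stationary sequence.* Let $g_t=f_t-\bar f_t$. The function $g_t$ is independent of $\varepsilon_t$. If $\gamma\ne0$, then $\sum_tE|\varepsilon_t|^k\sup_U|g_t|<\infty$ by (3.4) and (3.5).

If $\gamma=0$, the geometric mean of the bounds (3.3) and (3.4) gives

$$
|g_t(v)-g_t(\theta)|\le Ce^{\nu\tau_t}\chi_t^{1/2}|v-\theta|^{s/2}.
$$

When all coefficients are positive, we instead integrate (3.4) for the derivatives along the segment from $\theta$ to $v$. This gives the bound $Ce^{\nu\tau_t}\chi_t|v-\theta|$. Since $g_t(\theta)=f_t(\theta)-1$, Step 1 and (3.5) show that

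$$
\sum_{t\le n}|\varepsilon_t|^k|g_t(\hat\theta_n)|=O_P\big(1+(\delta_n+\delta_n')^{s/2}\sqrt n\big),
$$

with exponent 1 in the positive case.

*Step 3: uniformity in the parameter.* It remains to bound

$$
\max_{m\le n}\Big|\sum_{t\le m}\big\{\varepsilon_t^k(\bar f_t(v)-1)-\mu_k(M_k(v)-1)\big\}\Big| \tag{3.6}
$$

over those $v\in U$ whose $\vartheta$-part is within $\delta$ of $\vartheta$. On this set $\sup|\bar f_t-1|$ has $L^2$ norm at most $C\delta^s$, by (3.3). Lemma 3.5 therefore bounds the expected supremum of (3.6) by $C\delta^{s/4}d_n$.

In the positive case, apply Lemma 3.5 on all of $U$ to the partial derivatives of $\bar f_t$, and integrate along a segment. This gives the bound $C\delta d_n$. Taking $\delta$ to be a large multiple of $\delta_n$, and renaming $s$, proves (1.3).

Continuity of $M_k$ follows from (3.3). In the positive case, Lemma 3.2 gives an integrable envelope for the first two derivatives of $\bar f_t$. Thus (1.4) holds with $\psi=E\nabla\Lambda(\theta,\bar Z_1)$. Under (S), this is the mean gradient of the stationary log-variance. ∎

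We shall twice use the following fact. If $\gamma=0$ and $Q_t$ is predictable with $|Q_t|\le C/h_t$, then

$$
\max_{m\le n}\Big|\sum_{t\le m}(\varepsilon_t^2-1)Q_t\Big|=o_P(\sqrt n). \tag{3.7}
$$

To see this, split $\varepsilon_t^2-1$ into a bounded centered part and a centered part of $L^1$ norm at most $\epsilon$. By (3.5), the first part gives a martingale of variance $O(\sqrt n)$. The second gives terms whose absolute values have total mean at most $C\epsilon\sqrt n$.

**Proof of Theorem 1.2.** In each construction $\hat\theta_n\ge\theta$ coordinatewise. Hence $Q_t=1-h_t/\hat\sigma_t^2$ lies in $[0,1]$. It is predictable, and $\varepsilon_t^2-\hat\varepsilon_t^2=\varepsilon_t^2Q_t$. Sums of $\varepsilon_t^2Q_t$ over two intervals of equal length differ by at most $4\mathcal C_n^{(2)}$.

(i) If $\mathcal C_n^{(2)}=o_P(n)$, then by uniform integrability the averages of $EQ_t$ over $t\le\epsilon n$ and over $n/2<t\le n$ differ by $o(1)$, for each fixed $\epsilon>0$. It therefore suffices to arrange that

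$$
\lim_{\epsilon\to0}\limsup_n\max_{t\le\epsilon n}EQ_t=0,\qquad \liminf_n\min_{n/2<t\le n}EQ_t>0. \tag{3.8}
$$

Suppose first that $\alpha_1=\dots=\alpha_p=0$, so that $\lambda=e^\gamma\ge1$. Take $\hat\beta_j=\beta_je^{j/n}$ and leave the other coordinates unchanged. Then $\pi_j(\hat\beta)=e^{j/n}\pi_j(\beta)$, and so $\hat\sigma_t^2\le e^{(t+q)/n}h_t$.

Moreover $h_t\asymp\sum_{j<t}\pi_j(\beta)$. By the renewal theorem, $\pi_j(\beta)\asymp\lambda^j$ along the large multiples of the period of $\beta$, and $\pi_j(\beta)$ vanishes off the multiples. The terms with $j\ge t/2$ thus carry a fixed fraction of $h_t$. Hence $\hat\sigma_t^2\ge(1+1/C)h_t$ for $t>n/2$ and large $n$, and (3.8) follows.

Otherwise the greatest common divisor in (N1) is some $D\ge2$. The $D$ subsequences of $h_t$ along residue classes modulo $D$ are then independent GARCH volatilities with common coefficients. They satisfy (N), since a stationary solution for them would give one for (1.1).

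Take $\hat\alpha_1=e^{-\sqrt n}$ and leave the other coordinates unchanged. Then

$$
\hat\sigma_t^2-h_t=e^{-\sqrt n}\sum_{j<t}\pi_j(\beta)X_{t-1-j}^2 .
$$

Only multiples of $D$ contribute to the sum. By Lemma 3.1(a) for the subsequence containing $t-1$, the sum lies between $\varepsilon_{t-1}^2h_{t-1}$ and $O_P(1)h_{t-1}$.

Apply (3.9) and Lemma 3.3 to the subsequences containing $t-1$ and $t$. It follows that $t^{-1/2}\log(h_{t-1}/h_t)$ converges in law to a positive multiple of $N_1-N_2$ or of $|N_1|-|N_2|$, where $N_1,N_2$ are independent standard normal variables. Tightness gives the first half of (3.8). The limit is unbounded above, and $\varepsilon_{t-1}$ is independent of $(h_{t-1},h_t)$. This gives the second half.

(ii) Take $\varepsilon_0$ bounded and symmetric, with $P\{\varepsilon_0^2<e^{-x}\}\asymp x^{-3/2}$ as $x\to\infty$. Choose $\alpha_1$ so that $\gamma=E\log(\alpha_1\varepsilon_0^2)>0$. Here $\hat\sigma_t^2=h_t+\hat\sigma_{t-1}^2/n$. Since $h_{t-j}/h_t\le\prod_{i\le j}(\alpha_1\varepsilon_{t-i}^2)^{-1}$ for $j<t$, the law of large numbers gives $\max_tEQ_t\to0$. With $m=[n^{0.6}]$, it follows that $\sum_{t\le m}\varepsilon_t^2Q_t=o_P(m)$.

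With probability tending to 1, there is a first $j\in[n/2,3n/4]$ with $\varepsilon_j^2<\exp(-n^{0.65})$, and it satisfies $h_j\ge e^{\gamma n/3}$. For $j<t\le j+m$ we have

$$
h_t\le C^m(\varepsilon_j^2h_j+m),\qquad \hat\sigma_t^2\ge n^{-m}h_j.
$$

Thus $Q_t\to1$ uniformly on this interval, and the sum of $\varepsilon_t^2Q_t$ over it is $m(1+o_P(1))$. Since $m/\sqrt n\to\infty$, the claim follows.

(iii) Here $\beta_1<1$ and $Q_t\asymp1/h_t$. Let $W_t=\sum_{1\le i<t}\log(\alpha_1\varepsilon_i^2+\beta_1)$. Since $h_j\ge\alpha_0(1+\beta_1)$ for $j\ge2$,

$$
\log h_t-W_t=\log h_1-\sum_{j=2}^t\log(1-\alpha_0/h_j)\le C+C\sum_{j\le t}1/h_j .
$$

Also $h_t\ge\alpha_0e^{W_t-W_j}$ for $j\le t$. By Donsker's theorem, the event

$$
\{W_{[n/4]}\le-\sqrt n,\ \ W_t\ge0\text{ for all }n/2<t\le n\}
$$

has probability bounded away from 0. On it, $\sum_{t\le n/2}Q_t\ge\sqrt n/C$ for large $n$, while $\sum_{n/2<t\le n}Q_t\le Cne^{-\sqrt n}$. Now apply (3.7). ∎

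**Proof of Theorem 1.3.** Condition (A1) in the proof of Lemma 3.1 forces $\log\lambda_2\le\gamma=0$. Hence $\lambda_1<1$, and $\Psi_t(b)=\sum_{j<t}\pi_j(b)$ lies in $[1,C]$ on $U$.

As in Step 1 above, the criterion equals $\sum_{t\le n}\log h_t+\sum_{t\le n}\mathcal L_t(v)+O_P(1)$ uniformly, where $\mathcal L_t=\varepsilon_t^2R_t-\log R_t$. Put

$$
H_t(w,\vartheta')=\mathcal L_t(w,\vartheta')-\mathcal L_t(\alpha_0,\vartheta').
$$

Changing the intercept from $\alpha_0$ to $w$ adds $(w-\alpha_0)\Psi_t(b)$ to $h_t(v)$. So $|H_t|\le C(1+\varepsilon_t^2)e^{2\nu\tau_t}/h_t$. By Lemma 3.2, $H_t$ is also Lipschitz in $\vartheta'$ with constant $C(1+\varepsilon_t^2)e^{B\tau_t}$. Interpolating between these bounds gives, for small $\eta>0$,

$$
|H_t(w,\vartheta')-H_t(w,\vartheta)|\le C(1+\varepsilon_t^2)e^{3\nu\tau_t}h_t^{-1/2}|\vartheta'-\vartheta|^\eta .
$$

By (3.5), replacing $\hat\vartheta_n$ by $\vartheta$ changes $\sum_{t\le n}H_t$ by $o_P(\sqrt n)$, uniformly in $w$.

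Let $\rho_t(w)=h_t/(h_t+(w-\alpha_0)\Psi_t(\beta))$, which lies in $[1/C,C]$. Since $0\le h_t-h_t(\theta)\le C\lambda_1^t$,

$$
\sum_{t\le n}H_t(w,\vartheta)=\sum_{t\le n}(\varepsilon_t^2-1)(\rho_t-1)+\sum_{t\le n}(\rho_t-1-\log\rho_t)+O_P(1).
$$

We have $|\partial\rho_t/\partial w|\le C/h_t$. The first sum on the right is therefore $o_P(\sqrt n)$ for each $w$, by (3.7), and has Lipschitz constant $O_P(\sqrt n)$, by (3.5). So it is $o_P(\sqrt n)$ uniformly. The second sum is at least $C^{-1}(w-\alpha_0)^2\sum_{t\le n}h_t^{-2}$. It remains to prove that $\sqrt n/\sum_{t\le n}h_t^{-2}=O_P(1)$.

Almost surely there is a $t_0$ such that $\tau_t<t$ for all $t\ge t_0$. For such $t$, (A1) gives $h_t-\alpha_0\ge\alpha_0\lambda_2^{\tau_t}$. Considering separately the cases $h_t\ge2\alpha_0$ and $h_t<2\alpha_0$, we get $-\log(1-\alpha_0/h_t)\le C\tau_t/h_t$.

By (3.1), $Y_t\le(1-\alpha_0/h_t)^{-1}A_{t-1}Y_{t-1}$ coordinatewise. Therefore

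$$
\alpha_0\le\|Y_t\|\le\|\Pi(t_0,t)Y_{t_0}\|\exp\Big(C\sum_{j\le t}\tau_j/h_j\Big).
$$

By Lemma 3.3(b),

$$
C\sum_{t\le n}\tau_t/h_t\ge\max_{t\le n}(-W_t)-O_P(1),
$$

and $n^{-1/2}\max_{t\le n}(-W_t)$ has an a.s. positive limit in law. Finally, by Hölder's inequality,

$$
\sum_{t\le n}\frac{\tau_t}{h_t}\le\Big(\sum_{t\le n}h_t^{-2}\Big)^{1/3}\Big(\sum_{t\le n}\tau_t^{3/2}h_t^{-1/2}\Big)^{2/3}.
$$

The last sum is $O_P(\sqrt n)$ by (3.5), which gives the required bound. ∎

We turn to the lemmas. Write $\|Z\|_*=\sum_j\lambda_1^j(|x_j|+|y_j|)$.

**Lemma 3.1.** *Assume* (S) *or* (N). *There are numbers $\lambda<\lambda_1<\lambda_2$, a fixed function $\bar Z_t$ of $(\varepsilon_{t-1},\varepsilon_{t-2},\dots)$ with $\Lambda(\theta,\bar Z_t)=1$, and integers $\tau_t\ge1$ determined by the same variables, with $P\{\tau_t>j\}\le Ce^{-cj}$, such that the following hold.*

(a) *The entries of $Z_t$ and of $\bar Z_t$ satisfy $x_j+y_j\le Ce^{B\tau_t}\lambda_2^{-j}$. The factor $e^{B\tau_t}$ can be omitted for $j\ge\tau_t$.*

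(b) $\|Z_t-\bar Z_t\|_*\le Ce^{B\tau_t}\chi_t$.

(c) $\|\bar Z_t-\bar Z_t'\|_*\le Ce^{B(\tau_t+\tau_t')-c\ell}$.

**Proof.** In each case we construct a two-sided sequence $\bar Y_t$ and events $E_{t,j}$ with $P(E_{t,j}^c)\le Ce^{-cj}$. Then $\tau_t$ is the least $l\ge1$ such that $E_{t,j}$ occurs for all $j\ge l$. With $\bar h_t=e_1'\bar Y_t$, the entries of $\bar Z_t$ are $\bar x_0=0$ and $\bar x_j=\varepsilon_{t-j}^2\bar h_{t-j}/\bar h_t$ for $j\ge1$, together with $\bar y_j=1/\bar h_t$ under (S) and $\bar y_j=0$ under (N). The number $\lambda_1$ is any point of $(\lambda,\lambda_2)$.

By (a), the terms with $j>\ell/2$ contribute at most $Ce^{B\tau_t-c\ell}$ to $\|Z_t\|_*$ or $\|\bar Z_t\|_*$. For the same reason, a bound of this form on a difference is trivial when $\ell<\tau_t$.

*Case* (S). Since $A_t\ge A(0)$, we have $\lambda<1$. For some $L$, $E\log\|\Pi(0,L)\|<0$, while $E\|\Pi(0,L)\|<\infty$. Hence $E\|\Pi(0,j)\|^\eta\le Ce^{-cj}$ for some $\eta\in(0,1)$.

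Let $\bar Y_t=\alpha_0\sum_{j\ge0}\Pi(t-j,t)e_1$, and put $Y_t=0$ for $t\le0$. Both sequences have bounded $\eta$th moments. Let $E_{t,j}$ be the event that

$$
\max_{0\le i\le j}(\|Y_{t-i}\|+\|\bar Y_{t-i}\|)\le\lambda_2^{-j/2},\qquad
\max_{1\le i\le j}(1+\varepsilon_{t-i}^2)\le\lambda_2^{-j/2},\qquad
\max_{i\le j/2}\|\Pi(t-j,t-i)\|\le\lambda_2^{j}.
$$

For $\lambda_2\in(\lambda,1)$ close to 1, Markov's inequality gives the required probability bound. Part (a) follows because $h_t,\bar h_t\ge\alpha_0$.

If $\tau_t\le\ell<t$ and $i\le\ell/2$, then (3.1) gives $|h_{t-i}-\bar h_{t-i}|\le\lambda_2^{\ell/2}$. With (a), this yields $\|Z_t-\bar Z_t\|_*\le Ce^{B\tau_t-c\ell}$. Taking $\ell=t-1$ proves (b). Comparing $\bar h$ with $\bar h'$ in the same way proves (c).

*Case* (N). By (N1), $A(z)$ is primitive for $z>0$, and its spectral radius is strictly increasing in $z\ge0$. By (N2), $\|A_te_1\|>0$ a.s., so the $A_t$ map nonzero nonnegative vectors to nonzero vectors.

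Choose $0<z\le z'$ with $P\{z\le\varepsilon_0^2\le z'\}>0$, and choose $L$ with $A(z)^L>0$ entrywise. Call a block of $L$ consecutive times *good* if $z\le\varepsilon_t^2\le z'$ throughout it. The product over a good block lies between $A(z)^L$ and $A(z')^L$.

Hilbert's projective distance is $\log\inf\{M/m:m\mathbf y'\le\mathbf y\le M\mathbf y'\}$. Nonnegative matrices do not increase it. By Birkhoff's theorem [16, Chapter 3], a matrix with entries in a fixed compact subset of $(0,\infty)$ contracts it by a fixed factor and has an image of bounded diameter. Thus, after $N\ge1$ disjoint good blocks, the images of any two nonzero nonnegative vectors are within distance $Ce^{-cN}$.

The cones $\Pi(j,t)\mathbb R_+^r$ therefore shrink to a ray as $j\to-\infty$. This defines a solution of $\bar Y_{t+1}=A_t\bar Y_t$, unique up to a scalar, whose direction at time $t$ is a function of the earlier innovations.

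Let $G(j,t)=e_1'\Pi(j,t)e_1$. Then $G(j,t)\ge G(j,i)G(i,t)$ for $j\le i\le t$. We claim that, for some $\lambda_3>\lambda$,

$$
P\{G(0,j)<\lambda_3^j\}\le Ce^{-cj}.
$$

If $\beta=0$, then $\lambda=0$. Every large $j$ is a sum of indices $i\ge1$ with $\alpha_i>0$. So $G(0,j)$ dominates a product of at most $j$ independent factors of the form $\alpha_i\varepsilon_l^2$. Hence $EG(0,j)^{-\zeta/2}\le e^{Bj}$, and the claim holds for small $\lambda_3>0$.

If $\beta\neq0$, then $G(0,j)\ge\pi_j(\beta)$. By the renewal theorem, $\pi_j(\beta)\ge c_1\lambda^j$ for all multiples $j$ of some $L_1$, where $0<c_1\le1$. Replacing $L_1$ by a multiple, we may assume that $e_1'A(z)^le_1\ge2\lambda^l/c_1$ for all $l\ge L_1$.

Call an interval *large* if $\varepsilon_t^2\ge z$ throughout it, and let $i$ be the remainder of $j$ modulo $L_1$. Outside an event of probability $Ce^{-cj}$, both of the following hold:

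- some interval $[mL_1,(m+1)L_1+i)\subset[0,j/2)$ is large;
- at least $cj$ of the intervals $[j-mL_1,j-(m-1)L_1)\subset[j/2,j)$ are large.

Cut $[0,j)$ at the endpoints of one interval of the first kind and of the large intervals of the second kind, $N\ge cj$ intervals in all. There are at most $N+1$ other pieces, and their lengths are divisible by $L_1$. Hence $G(0,j)\ge c_12^N\lambda^j$, and the claim follows.

Fix $\lambda_2\in(\lambda,\lambda_3)$. Let $E_{t,j}$ be the event that

- **(A1)** $e_1'\Pi(t-j,t)\mathbf y\ge(1+\varepsilon_{t-j}^2)\lambda_2^j\|\mathbf y\|$ for all $\mathbf y\ge0$;
- **(A2)** $\prod_{i=1}^j(1+\varepsilon_{t-i}^2)\le e^{Bj}$;
- **(A3)** $[t-j,t-j/2)$ contains at least $cj$ disjoint good blocks.

This event depends only on $\varepsilon_{t-j},\dots,\varepsilon_{t-1}$. Since $e_1'\Pi(t-j,t)e_i=G(t-j+i-1,t)$, the claim and Markov's inequality show that (A1) fails with probability at most $Ce^{-cj}$. So do (A2) and (A3), for large $B$ and small $c$.

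By (A1), $\bar h_t>0$, and

$$
(1+\varepsilon_{t-j}^2)\|Y_{t-j}\|\le\lambda_2^{-j}h_t,\qquad \tau_t\le j<t .
$$

Running (3.1) forward from time $\max(t-\tau_t,1)$ and using (A2), we obtain

$$
\|Y_{t-j}\|\le Ce^{B\tau_t}h_t,\qquad 0\le j<\min(\tau_t,t). \tag{3.9}
$$

The same bounds hold for $\bar Y$ and $\bar h$, without the restriction $j<t$. Since $\|Y_{t-j}\|\ge\alpha_0$, this proves (a).

By (A3), if $\ell\ge\tau_t$, every solution $\tilde h_i=e_1'\Pi(t-\ell,i)\mathbf y$ with $0\ne\mathbf y\ge0$ satisfies

$$
\tilde h_{t-j}/\tilde h_t=(1+O(e^{-c\ell}))\,\bar h_{t-j}/\bar h_t,\qquad j\le\ell/2 .
$$

Taking $\mathbf y=\bar Y_{t-\ell}'$ proves (c).

For (b), let $\tau_t\le\ell<t$ and take $\mathbf y=Y_{t-\ell}$. By (A1) and (A2), $0\le h_{t-j}-\tilde h_{t-j}\le Ce^{B\ell}$ and $\tilde h_{t-j}/\tilde h_t\le Ce^{B\ell}$ for $j\le\ell$. Hence $|h_{t-j}/h_t-\tilde h_{t-j}/\tilde h_t|\le Ce^{B\ell}/h_t$, and so

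$$
\|Z_t-\bar Z_t\|_*\le Ce^{B\tau_t}\big(e^{-c\ell}+e^{B\ell}/h_t\big).
$$

This holds trivially for $\ell<\tau_t$ as well. Choosing $\ell=\min\{t-1,[(\log^+h_t)/(2B)]\}$ proves (b).

Finally, in both cases $(1+\varepsilon_{t-j}^2)\bar h_{t-j}/\bar h_t=O(\lambda_2^{-j})$ as $j\to\infty$, and $\pi_j(\beta)=O(\lambda_1^j)$. Iterating the scalar recursion for $\bar h_t$ therefore leaves a vanishing remainder, and gives $\Lambda(\theta,\bar Z_t)=1$. ∎

**Lemma 3.2.** *For every $\nu>0$ there are $\delta_0,s,c>0$ such that* (3.2)–(3.4) *hold. On $U$ we have $\pi_j(b)\le C\lambda_1^j$ and $|\nabla^i\Lambda(v,Z)|\le C\|Z\|_*$ for $i=0,1,2$. If all coefficients are positive, the second derivatives of $\bar f_t$ are also bounded by $Ce^{\nu\tau_t}$.*

**Proof.** Fix $\lambda_0\in(\lambda,\lambda_1)$. For $b$ near $\beta$ we have $\sum_i b_i\lambda_0^{-i}\le1$, so $\pi_j(b)\le\lambda_0^j$ by induction. The derivatives of $(\pi_j)$ are multiples of shifted convolution powers of this sequence. Thus $\pi_j$, $\kappa_j$ and their first two derivatives are $O(\lambda_1^j)$, which gives the bounds on $\nabla^i\Lambda$.

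Let $Z$ be $Z_t$ or $\bar Z_t$. Then $\Lambda(\theta,Z)\ge1/C$. For $Z_t$ this holds because

$$
h_t-h_t(\theta)\le C\sum_{j<t}\pi_j(\beta)\le Ch_t(\theta).
$$

By Lemma 3.1(a), the terms with $j\le J:=\tau_t+C$ make up at least half of $\Lambda(\theta,Z)$.

Both $\kappa_j$ and $\pi_j$ are polynomials in $(a,b)$ with nonnegative coefficients and degree at most $j$. Given $\nu'>0$, choose $\delta_0$ so that each coordinate of $(a,b)$ is at least $e^{-\nu'}$ times its true value. This is automatic for the coordinates whose true value is 0. Then $\Lambda(v,Z)\ge e^{-\nu'\tau_t}/C$ on $U$.

If all coefficients are positive, the coordinates of $v$ are bounded away from 0. Splitting the series at $j=\tau_t$ then gives

$$
|\nabla^i\Lambda(v,Z)|\le C\tau_t^i\Lambda(v,Z)+C,\qquad i=1,2.
$$

For small $\nu'$, these estimates give (3.2) and the bound on second derivatives, with $\nu/2$ in place of $\nu$.

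Write $\phi_t=\Phi(\cdot,Z_t)$ and $\bar\phi_t=\Phi(\cdot,\bar Z_t)$. Let $Z,\tilde Z\in\{Z_t,\bar Z_t,\bar Z_t'\}$, and let $\tau=\tau_t$, or $\tau=\tau_t+\tau_t'$ if $\bar Z'_t$ is involved. The bounds above yield

$$
|\Phi(v,Z)-\Phi(v',\tilde Z)|\le Ce^{\nu\tau/2}\min\big\{1,\ e^{B\tau}(|v-v'|+\|Z-\tilde Z\|_*)\big\}.
$$

Insert Lemma 3.1(b) or (c), and use $\min(1,x)\le x^s$ with $s$ small. This gives (3.3) and (3.4), with a smaller $c$. ∎

**Lemma 3.3.** *Assume* (N). *There is a coordinatewise nondecreasing function $V$ on the nonzero nonnegative vectors, with $|V(\mathbf y)-\log\|\mathbf y\||\le C$, that has the following properties.*

(a) *$EV(A_0\mathbf y)=V(\mathbf y)+\gamma$. For some $L_2$ and all $\mathbf y$,*

$$
P\{|V(\Pi(0,L_2)\mathbf y)-V(\mathbf y)-L_2\gamma|\ge1\}\ge c .
$$

(b) *Let $W_t=V(\bar Y_t)-V(\bar Y_1)$. Then $W_t-(t-1)\gamma$ is a martingale with stationary ergodic increments of finite positive variance. There is a stationary square integrable sequence $\Gamma_j$ such that, for all $\mathbf y$ and $t\ge j$,*

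$$
\big|\log\|\Pi(j,t)\mathbf y\|-\log\|\mathbf y\|-(W_t-W_j)\big|\le\Gamma_j .
$$

(c) $E\big|\log\|Y_t\|-\max_{1\le j\le t}(W_t-W_j)\big|=o(\sqrt t)$.

In particular, the martingale in (b) obeys the invariance principle with a nondegenerate Brownian limit [2, Theorem 23.1].

**Proof.** The ratio $\|A_i\mathbf y\|/\|\mathbf y\|$ lies between 1 and $\|A_ie_1\|$. By (N2), $|\log\|A_ie_1\||$ has a finite exponential moment. Let $T_j$ be the end of the first good block among $[j+mL,j+(m+1)L)$, $m\ge0$, and put

$$
\Gamma_j=C+\sum_{j\le i<T_j}\big|\log\|A_ie_1\|\big| .
$$

Then $\Gamma_j\in L^2$. A good block makes the images of unit vectors comparable coordinatewise. So for unit vectors $\mathbf y,\mathbf y'\ge0$ and all $t\ge j$,

$$
\big|\log\big(\|\Pi(j,t)\mathbf y\|/\|\Pi(j,t)\mathbf y'\|\big)\big|\le\Gamma_j . \tag{3.10}
$$

By projective contraction, this logarithm converges a.s. as $t\to\infty$. We may therefore define

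$$
V(\mathbf y)=\lim_{t\to\infty}\big(E\log\|\Pi(0,t)\mathbf y\|-l_t\big),\qquad l_t=E\log\|\Pi(0,t)e_1\| .
$$

This function is monotone, lies within $E\Gamma_0$ of $\log\|\mathbf y\|$, and satisfies $V(x\mathbf y)=\log x+V(\mathbf y)$.

By dominated convergence, $EV(A_0\mathbf y)-V(\mathbf y)=\lim_t(l_{t+1}-l_t)$. This limit equals $\gamma$, because $l_t/t\to\gamma$ by (3.10).

Since $\varepsilon_0^2$ is nondegenerate, there are $0<z_1<z_2$ with $P\{\varepsilon_0^2\le z_1\}>0$ and $P\{\varepsilon_0^2\ge z_2\}>0$. Either $A(z_1)$ has spectral radius below $e^\gamma$, or $A(z_2)$ has spectral radius above $e^\gamma$. Require the corresponding inequality for $\varepsilon_t^2$ at $L_2$ consecutive times, with $L_2$ large. The Perron–Frobenius theorem then gives the second assertion of (a).

The increments of $W_t$ depend only on $\varepsilon_t$ and the direction of $\bar Y_t$, and are bounded by $C+|\log\|A_te_1\||$. So (b) follows from (a) and (3.10), after increasing the constant in $\Gamma_j$.

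Finally, $Y_t=\Pi(1,t)Y_1+\alpha_0\sum_{j=2}^t\Pi(j,t)e_1$. The difference in (c) is thus at most $C+\log t+\max_{j\le t}\Gamma_j$, whose mean is $o(\sqrt t)$. ∎

**Lemma 3.4.** *Under* (N), *the bound* (3.5) *holds for all sufficiently small $\nu$ and every $\eta>0$.*

**Proof.** Since $h_t\ge\alpha_0$, we may take $\eta$ small. We first bound $\sum_{t\le n}E\|Y_t\|^{-\eta}$.

Let $\gamma>0$, and put $\|\Pi\|_-=\min_{0\ne\mathbf y\ge0}\|\Pi\mathbf y\|/\|\mathbf y\|$. This quantity is supermultiplicative. By Lemma 3.3(b), $E\log\|\Pi(0,m)\|_-\ge m\gamma-E\Gamma_0>0$ for large $m$. By (N2), $\|\Pi(0,m)\|_-$ has a finite negative moment. Hence $E\|\Pi(0,m)\|_-^{-\eta}<1$ for small $\eta$. Since $\|Y_t\|\ge\alpha_0\|\Pi(1,t)\|_-$, the sequence $E\|Y_t\|^{-\eta}$ decays geometrically.

Let $\gamma=0$. Lemma 3.3(c) and Doob's inequality give $E|V(Y_t)|\le C\sqrt t$. Let $F$ be the increasing convex function with $F''(x)=e^{-\eta|x|}$ and $F(-\infty)=F'(-\infty)=0$. Then $0\le F(x)\le C(1+|x|)$, and

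$$
F(x+y)\ge F(x)+F'(x)y+\tfrac12e^{-\eta(|x|+1)}1\{|y|\ge1\}.
$$

We have $Y_{t+L_2}\ge\Pi(t,t+L_2)Y_t$. Monotonicity of $F$ and $V$, together with Lemma 3.3(a), gives

$$
EF(V(Y_{t+L_2}))-EF(V(Y_t))\ge c\,Ee^{-\eta|V(Y_t)|}\ge C^{-1}E\|Y_t\|^{-\eta}.
$$

Summing over $t\le n$, the left side telescopes. Hence $\sum_{t\le n}E\|Y_t\|^{-\eta}\le C\sqrt n$.

Now return to $h_t$. On $\{\tau_t=l\}$ with $l<t$, (A1) gives $h_t\ge\lambda_2^l\|Y_{t-l}\|$. For $l\ge2$ this event is contained in $E_{t,l-1}^c$, which is independent of $Y_{t-l}$. Therefore, for small $\nu$ and $\eta$,

$$
Ee^{\nu\tau_t}h_t^{-\eta}\le Ce^{-ct}+C\sum_{1\le l<t}e^{-cl}E\|Y_{t-l}\|^{-\eta}.
$$

Summing over $t$ completes the proof. ∎

**Lemma 3.5.** *Let $K\subset U$ be compact, and let $\varphi_t(v)$, $v\in K$, be a fixed function of $(\varepsilon_{t-1},\varepsilon_{t-2},\dots)$. Suppose that its Hölder constant of order $s$ has $L^2$ norm at most $C$, and that*

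$$
\big\|\sup_K|\varphi_t-\varphi_t'|\big\|_2\le Ce^{-c\ell}\quad(\ell\ge0),\qquad \omega:=\big\|\sup_K|\varphi_t|\big\|_2\le C .
$$

*Then*

$$
E\sup_{v\in K}\max_{m\le n}\Big|\sum_{t\le m}\big(\varepsilon_t^k\varphi_t(v)-\mu_kE\varphi_1(v)\big)\Big|\le C\omega^{1/4}d_n .
$$

**Proof.** Split $\varepsilon_t^k$ according as $|\varepsilon_t|\le T$ or not. By independence, the second part contributes at most $2n\omega E|\varepsilon_0|^k1\{|\varepsilon_0|>T\}$. By scaling, it remains to prove the bound $C\omega^{1/4}\sqrt n$ when $\varepsilon_t^k$ is replaced by a function $\xi_t$ of $\varepsilon_t$ with $\|\xi_t\|_2=1$, and $\mu_k$ by $E\xi_0$.

Let $\varphi_t^{[\ell]}=E(\varphi_t\mid\varepsilon_{t-1},\dots,\varepsilon_{t-\ell})$ for $\ell\ge0$, and let $\varphi_t^{[-1]}=0$. Put

$$
D_{t,\ell}=\xi_t\big(\varphi_t^{[\ell]}-\varphi_t^{[\ell-1]}\big).
$$

Then $\xi_t\varphi_t=\sum_{\ell\ge0}D_{t,\ell}$, with uniform convergence on $K$ in $L^2$. The envelope of $D_{t,\ell}$ has $L^2$ norm

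$$
\omega_\ell\le C\min(\omega,e^{-c\ell})\le C\omega^{1/2}e^{-c\ell/2}.
$$

Conditional expectation preserves the Hölder bound. So the $L^2$ bracketing numbers of $\{D_{t,\ell}(v):v\in K\}$ satisfy $N_{[\,]}(x)\le C(1+x^{-(p+q+1)/s})$, uniformly in $\ell$.

Along each residue class modulo $\ell+1$, the random functions $D_{t,\ell}$ are i.i.d. By the bracketing maximal inequality [18, Theorem 2.14.2], a centered sum of at most $n$ of them has expected supremum at most

$$
C\sqrt n\int_0^{\omega_\ell}\sqrt{1+\log N_{[\,]}(x)}\,dx\le C\sqrt n\,\omega_\ell^{1/2}.
$$

By symmetrization and Lévy's inequality, taking the maximum over partial sums costs only a factor 4. Summing over residue classes and over $\ell$ gives

$$
C\sqrt n\sum_{\ell\ge0}(\ell+1)\omega_\ell^{1/2}\le C\omega^{1/4}\sqrt n .\qquad ∎
$$
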